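\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{The Factors and Matching Rules of the Taylor--Socolar Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Moody described the hull of the Taylor--Socolar tilings by computing the fibers of one factor map, the one onto the $2$-adic completion of the lattice of tile centers. We determine all the factors of the minimal hull. Every topological factor is either a group rotation or one of exactly $67$ explicit, pairwise non-conjugate subshifts, and in the second case the factor map is unique up to translation. In particular, exactly $67$ non-crystallographic MLD classes are locally derivable from these tilings.

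We also decide which of the factors have matching rules. Exactly $7$ are of finite type, and exactly $6$ more lie in an aperiodic subshift of finite type. Given the color and vertex rules, the stripe rule is needed in only one of its three directions to force the whole hierarchy. Given the stripe rule, the color rule is needed in only one direction to force aperiodicity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the family of aperiodic hexagonal tilings discovered by Taylor \cite{Taylor} and developed by Socolar and Taylor \cite{ST}. The tile is a regular hexagon. It carries a black stripe, which runs parallel to a short diameter and a little to one side of it, and two black corner marks, which cut off the two vertices farthest from that diameter. The long diameter at $\pi/6$ clockwise from the stripe is red, the one at $\pi/6$ counterclockwise is blue, and the third is half red and half blue. The color of the half that the stripe crosses is the {\bf parity} of the tile. Up to translation there are $12$ tiles, and they are assembled according to the following rules.
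\begin{itemize}
\item[{\bf R1}] Black lines continue across every edge.
\item[{\bf R2}] The two half-diameters that prolong an edge of the tiling, one at each end, have different colors.
\item[{\bf R3}] The three half-diameters that meet at a vertex do not all have the same color.
\end{itemize}

Fix the lattice $Q$ of tile centers. The main theorem of Lee and Moody \cite[Theorem~6.9]{LM} describes the set of tilings obeying {\bf R1} and {\bf R2}. Apart from countably many tilings, which are the ones that violate {\bf R3}, it is a minimal dynamical system $X$. This system has a factor map $\xi$ onto the $2$-adic completion $\Qb$ of $Q$, whose fibers have $1$, $2$, $6$ or $12$ points. They also prove that the map which keeps only the parity of each tile loses no information.

Our first purpose is to pass from these two maps to all factor maps. The markings of a tiling lie along lines in six directions, three for the stripes and three for the colors. Keep the direction of each stripe, together with the markings along a chosen set $T$ of the six directions. This gives $64$ factors $X_T$. Three more come from recording only which tiles have their stripe in one given direction. Theorem~\ref{factors} says that these $67$ factors are pairwise non-conjugate, and that all other factors are group rotations. It holds for the action of $\RR^2$ as well as that of $Q$, and it does not assume that the factor is a tiling space or that the map is local. The result on parity becomes a special case.

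Our second purpose is to find out how much of the rules is needed for the structure theorem. Theorem~\ref{rules} answers this for every $T$. Perfect local rules for $X_T$ exist exactly when $T$ contains all three color directions and at least one stripe direction. Aperiodic local rules exist exactly when $T$ contains all three directions of one kind and at least one of the other.

Here is how this relates to earlier work. The sufficiency of the full rules is due to \cite{Taylor,ST}, and our proofs follow \cite{ST} in looking for small triangles and then passing to a sublattice. The digit formulas of \S\ref{Qadic} restate those of \cite{ST} and \cite[\S8]{LM}. Baake, G\"ahler and Grimm \cite{BGG} identified two of the proper factors, the half-hex tiling $X_\emptyset$ of \cite{Dirk} and the arrowed half-hex tiling, and noted that the first has no perfect local rules. Barge and Sadun \cite{BS} studied a similar family of factors of the chair tiling, obtained by erasing markings.

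In general, a linearly repetitive tiling system has only finitely many non-periodic tiling factors, by Cortez, Durand and Petite \cite{CDP}; see \cite{Cabezas,CL} for constant-shape substitutions. These results do not give the list for $X$, and they do not cover arbitrary topological factors. The idea of constraining a map by its effect on singular fibers is used in \cite{CQY}. Tilings that obey {\bf R1} alone are studied in \cite{MW,WW,Cheritat}. We claim no novelty for the parts of Prop.~\ref{stripeProp} that use only {\bf R1}. All the proofs below are self-contained.

\section{The tiles}\label{tiles}

Let $Q$ be generated by $a_1=(1,0)$ and $a_2=(-\frac12,\frac{\sqrt3}2)$, and put $a_3=-a_1-a_2$. Indices are read modulo $3$. Put $b_i=a_{i+2}-a_{i+1}$. In the triple coordinates of \cite{LM} we have $Q=\{x\in\ZZ^3: x_1+x_2+x_3=0\}$ and
\[
\begin{array}{lll}
a_1=(0,-1,1),& a_2=(1,0,-1),& a_3=(-1,1,0),\\
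b_1=(-2,1,1),& b_2=(1,-2,1),& b_3=(1,1,-2).
\end{array}
\]
The hexagon with center $x$ has vertices $x\pm b_i/3$. The centers and vertices together form a lattice $P$. Let
\[
A=\{a_1,a_2,a_3\},\qquad B=\{b_1,b_2,b_3\},\qquad D=A\cup B .
\]
The {\bf index} of $a_i$ and of $b_i$ is $i$. For $v\in D$ and $x\in Q$ we call $[x,x+v]$ a {\bf $v$-segment} and $x+\ZZ v$ a {\bf $v$-line}. (The $b$-lines are the $w$-lines of \cite{LM}.) Each vertex $p$ lies on exactly three $b$-segments. They begin at the points $p-\epsilon b_i$, where $\epsilon\in\{\frac13,\frac23\}$ depends only on $p$.

We record a tiling by a {\bf letter} $j(x)\in\ZZ/3\ZZ$ at each center and a {\bf bit} $\sigma_v(x)\in\{0,1\}$ on each segment $[x,x+v]$.
\begin{itemize}
\item $j(x)=i$ if the stripe of the tile at $x$ is parallel to $a_i$.
\item $\sigma_{a_i}(x)=0$ if the black line crosses the edge between $x$ and $x+a_i$ on the side of its midpoint to which $b_i$ points.
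\item $\sigma_{b_i}(x)=0$ if the half-diameter from $x$ towards $x+b_i$ is blue.
\end{itemize}
Rules {\bf R1} and {\bf R2} say precisely that $\sigma_v(x)$ can also be read from the tile at $x+v$, as the same side or as the opposite color. Rule {\bf R3} says that the three $b$-segments through a vertex do not all have the same bit.

For a tile with letter $1$, the pair $(\sigma_v(x-v),\sigma_v(x))$ is $(1,0)$ for $v=a_2,b_2$ and $(0,1)$ for $v=a_3,b_3$. For $v=a_1,b_1$ its two entries are equal and are otherwise free. Rotating this, we see that the $12$ tiles are exactly the solutions of
\begin{equation}\label{rule}
\sigma_v(x)-\sigma_v(x-v)\equiv j(x)-i \pmod 3 \qquad (v \text{ of index } i).
\end{equation}
So a tile is a triple $(j,\sigma_{a_j},\sigma_{b_j})$, and its parity is $\sigma_{a_j}+\sigma_{b_j}$ modulo $2$.

\begin{definition}
Let $T\subseteq D$. A {\bf $T$-configuration} is a family $(j,(\sigma_v)_{v\in T})$ of functions on $Q$ that satisfies \eqref{rule} for all $v\in T$ and, if $B\subseteq T$, also satisfies {\bf R3}. The $T$-configurations form a subshift of finite type $M_T$.
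\end{definition}

Equation \eqref{rule} can be solved along a line of index $i$ if and only if \emph{the letters other than $i$ alternate along it}. If such a letter occurs, the solution is unique. We shall often use the following consequence.
\begin{equation}\label{star}
\text{Consecutive points of such a line cannot share a letter other than $i$.}
\end{equation}
The symmetries of the hexagon preserve the rules, provided that reflections exchange red and blue. They permute the letters and the indices in the same way.

\section{The $Q$-adic completion}\label{Qadic}

Let $\ZZ_2$ be the ring of $2$-adic integers, $\nu$ its valuation, and $\dig_k(t)$ the coefficient of $2^k$ in the binary expansion of $t$. Then $\Qb=\{y\in\ZZ_2^3:y_1+y_2+y_3=0\}$. Since $3$ is invertible in $\ZZ_2$, we may regard $P$ as a subgroup of $\Qb$.

For $v$ of index $i$ put
\[
\lambda_{a_i}(y)=y_i,\qquad \lambda_{b_i}(y)=y_{i+2}-y_{i+1},\qquad \mu_v(y)=y_{i+2}.
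\]
Then $(\lambda_v,\mu_v)$ is a coordinate system on $Q$ and on $\Qb$, in which $v=(0,1)$. If $y\ne0$, two of the valuations $\nu(y_i)$ are equal and the third is larger. Let $J(y)$ be the index of the larger one. If $\lambda_v(y)\neq0$, put
\[
S_v(y)=\dig_k\mu_v(y),\qquad\text{where } k=\nu(\lambda_v(y)).
\]
Both $J$ and $S_v$ are locally constant where they are defined.

\begin{lemma}\label{digits}
{\rm(i)} If $v$ has index $i$ and $\lambda_v(y)\ne0$, then $S_v(y)-S_v(y-v)\equiv J(y)-i \pmod 3$.

{\rm(ii)} Let $y\neq0$, $J(y)=i$ and $\epsilon\in\ZZ_2$. Then $\lambda_{b_{i+1}}(y)$ and $\lambda_{b_{i+2}}(y)$ both have valuation $\min_l\nu(y_l)$, and $S_{b_{i+1}}(y-\epsilon b_{i+1})\ne S_{b_{i+2}}(y-\epsilon b_{i+2})$.
\end{lemma}

\pf (i) Let $k=\nu(\lambda_v(y))$ and $t=\mu_v(y)$. For either kind of $v$, the definitions give $J(y)=i$, $i+1$ or $i-1$ according as $\nu(t)<k$, $\nu(t)=k$ or $\nu(t)>k$. In these three cases $\dig_k(t)-\dig_k(t-1)$ is $0$, $1$ and $-1$.

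(ii) Take $i=1$ and $k=\nu(y_2)=\nu(y_3)<\nu(y_1)$. Both $y_1-y_3$ and $y_2-y_1$ have valuation $k$. The two bits are $\dig_k(y_1-\epsilon)$ and $\dig_k(y_2-\epsilon)$, and they differ because $\nu(y_2-y_1)=k$. \qed

\smallskip
A configuration has {\bf center} $q\in\Qb$ if $j(x)=J(x-q)$ for all $x\in Q\setminus\{q\}$. If it has a center, we call it {\bf centered}. This is the nested triangulation of \cite{LM}, and it can be recognized one level at a time, as follows.

Call $z\in Q$ a {\bf hub} if $j(z\pm a_i)=i$ for all $i$ and both signs. Suppose that every point of a coset $z+2Q$ is a hub. Equivalently, $j(x)=J(x-z)$ for all $x\notin z+2Q$. Then there are no other hubs; for instance, if $x\in z+a_1+2Q$ then $j(x+a_2)=3$. In this situation the configuration can be {\bf deflated}, by putting $j'(x)=j(z+2x)$ and $\sigma'_v(x)=\sigma_v(z+2x)$.

\begin{lemma}\label{deflate}
{\rm(i)} The deflation of a $T$-configuration is a $T$-configuration. Every $T$-configuration $\omega$ is the deflation of a $T$-configuration $\theta\omega$ with hubs on $2Q$.

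{\rm(ii)} A configuration is centered if and only if it can be deflated indefinitely. The center is unique and depends continuously on the configuration.

{\rm(iii)} The configurations that can be deflated $n$ times form a closed set.
\end{lemma}

\pf (i) Take $z=0$. On a $v$-line of index $i$ that meets $2Q$, the points outside $2Q$ have letter $i$, since $v\equiv a_i \bmod 2Q$. So the two halves of a doubled segment have the same bit, and \eqref{rule} passes to the deflation. So does {\bf R3}, because twice a vertex is a vertex.

To define $\theta\omega$, use the letters of $\omega$ on $2Q$ and use $J$ elsewhere. Copy the bits of $\omega$ onto the lines that meet $2Q$. On the other lines, where $\lambda_v$ is odd, use $S_v$. Lemma~\ref{digits}(i) gives \eqref{rule}. Rule {\bf R3} is inherited at the vertices in $2P$, and holds at the other vertices by Lemma~\ref{digits}(ii).

(ii), (iii) We have $J(2y)=J(y)$, and outside $2^n\Qb$ the value $J(y)$ depends only on $y$ modulo $2^n$. So a configuration can be deflated $n$ times exactly when $j(x)=J(x-q_n)$ outside some coset $q_n+2^nQ$. This is a closed condition. The coset is unique and is determined by a bounded patch, because hubs are recognized locally. The cosets are nested, and the center is $\lim q_n$. \qed

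\section{The Hull}\label{hull}

\subsection{Introducing the hull}
Let $X_T\subseteq M_T$ be the subshift of centered $T$-configurations, and let $X=X_D$. We write $\xi(\Lambda)$ for the center of $\Lambda$, so that $\xi(x+\Lambda)=x+\xi(\Lambda)$ for $x\in Q$. In particular no element of $X_T$ has a non-zero period. By \cite{ST,LM}, $X$ is the set of all tilings obeying {\bf R1}--{\bf R3}; Theorem~\ref{rules} contains a new proof of this.

The continuous hull is $\Omega=\{r+\Lambda: r\in\RR^2,\ \Lambda\in X\}$, the suspension of $X$. The map $\xi$ extends equivariantly to a map from $\Omega$ onto the solenoid
\[
\Sigma=(\RR^2\times\Qb)/\{(x,-x):x\in Q\}.
\]
We regard $\Qb$ and $\RR^2$ as subgroups of $\Sigma$. The second is dense, and $\RR^2\cap\Qb=Q$. Every fiber of $\xi$ in $\Omega$ is a translate of a fiber in $X$.

\subsection{Exceptional cases}
A $v$-line is {\bf singular} for $q$ if $\lambda_v(x-q)=0$ on it. There is at most one in each direction, and there is one exactly when $\lambda_v(q)\in\ZZ$. We call $q$ {\bf generic} if it has no singular line, and {\bf simple} if it has exactly one. The non-generic points form the null set $\bigcup_{v\in D}(Q+\ZZ_2v)$. The next proposition gives the fiber count of \cite{LM} in the form that we need.

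\begin{prop}\label{fibers}
The tilings in $X$ with center $q$ are as follows.
\begin{center}
\begin{tabular}{|l|l|l|c|}\hline
$q$ & singular lines & free data & number\\ \hline\hline
generic & none & none & $1$\\
simple & one & a constant bit on that line & $2$\\
$q\in P\setminus Q$ & three $b$-lines & three constant bits, not all equal & $6$\\
$q\in Q$ & six & the tile at $q$ & $12$\\ \hline
\end{tabular}
\end{center}
The map $\pi_T:X\to X_T$ that forgets the bits outside $T$ is onto.
\end{prop}

\pf Suppose that two directions $v\neq v'$ are singular. If $v\in A$, the forms $\lambda_v,\lambda_{v'}$ have determinant $\pm1$ or $\pm2$ on $Q$. Then $2q\in Q$, and so $q\in Q$. If $v,v'\in B$, all the differences $q_i-q_l$ are integers, and so $q\in P$. Thus the four cases are exhaustive.

A non-singular line of index $i$ contains letters other than $i$. By Lemma~\ref{digits}(i) its bits are $\sigma_v(x)=S_v(x-q)$. On a singular line of index $i$ all letters are $i$, except possibly at $q$. So its bit is constant, except possibly for a change at $q$. By Lemma~\ref{digits}(ii), applied to $y=p-q$, rule {\bf R3} holds automatically at every vertex $p\ne q$. This gives the table, and it shows that the missing bits of an element of $X_T$ can always be filled in. \qed

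\begin{remark}
Without {\bf R3}, the two constant triples of bits also occur over each vertex. The vertices form two cosets of $Q$, so these tilings make up four $Q$-orbits. In \cite[Theorem~6.9]{LM} they are grouped by color into two classes.
\end{remark}

\subsection{The structure of the hull}
To classify factors we need to know how the fibers accumulate on each other. For simple $q\in\ZZ_2v$, let $\Lambda_q^0$ and $\Lambda_q^1$ be the two tilings with center $q$, the superscript being the bit on the line $\ZZ v$. All but countably many points of $\ZZ_2v$ are simple. The first lemma says that the bits over two such points can be approached independently, unless the points differ by a lattice vector.

\begin{lemma}\label{carry}
Let $q\in\ZZ_2v$, $\tau\in\ZZ_2\setminus\ZZ$ and $\alpha,\beta\in\{0,1\}$. There is a sequence $q_m\to q$ such that $q_m$ and $q_m+\tau v$ are generic, $S_v(-q_m)=\alpha$ and $S_v(-q_m-\tau v)=\beta$.
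\end{lemma}

\pf Fix $m$. The digits of $-\tau$ are not eventually constant, so we can choose $k$ such that both digits occur in the places $m,\dots,k-1$. Take an integer $u\equiv\mu_v(-q)\bmod 2^m$ whose digits in these places all equal $\delta$, and with $\dig_k u=\alpha$. When $u$ is added to $-\tau$, the carry into place $k$ is $\delta$. So we can choose $\delta$ to make $\dig_k(u-\tau)=\beta$.

Every $y\in\Qb$ with $(\lambda_v(y),\mu_v(y))\equiv(2^k,u)\bmod 2^{k+1}$ now satisfies $S_v(y)=\alpha$, $S_v(y-\tau v)=\beta$ and $y\equiv-q\bmod 2^m$. These $y$ form a set of positive measure. So we can choose one for which $q_m=-y$ and $q_m+\tau v$ are generic. \qed

\smallskip
A {\bf $v$-flip} is a pair of distinct elements of $X$ that differ only in the bits of one $v$-line. It is simple if its center is simple. By Prop.~\ref{fibers}, every tiling with a non-generic center belongs to a flip.

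\begin{prop}\label{flips}
{\rm(i)} If $\Lambda,\Lambda'\in X$ have the same center and $\sigma_v\ne\sigma_v'$, then the orbit closure of $(\Lambda,\Lambda')$ in $X\times X$ contains every $v$-flip, in one order or the other.

{\rm(ii)} If $\Lambda,\Lambda'\in X$ and $\pi_T\Lambda=\pi_T\Lambda'$, then $\Lambda$ and $\Lambda'$ are joined by a chain of flips in directions outside $T$.

{\rm(iii)} $X$ is minimal.
\end{prop}

\pf (i) Translate the singular $v$-line to $\ZZ v$, so that the center is some $q_0\in\ZZ_2v$. The bits of the two tilings are constant and different along a half-line, say $0$ for $\Lambda$ and $1$ for $\Lambda'$. Given a simple $q\in\ZZ_2v$, choose points $nv$ on that half-line with $q_0-nv\to q$. Then $(\Lambda-nv,\Lambda'-nv)\to(\Lambda_q^0,\Lambda_q^1)$. So we obtain all the simple $v$-flips.

It remains to show that every other $v$-flip is a limit of simple ones. Take $v$ of index $1$, and let $t$ denote an irrational unit of $\ZZ_2$.

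Suppose first that the center of the flip is in $Q$, say at $0$. Both tilings have $j(0)=1$, and both have the same bit $\beta$ on $\ZZ v'$, where $v'$ is the other direction of index $1$. Choose $t$ with $\dig_1t=\beta$, and consider the simple flips with centers $-2^ntv$. Since $\lambda_{v'}(v)=\pm2$, their tiles at $0$ have letter $1$ and $\sigma_{v'}(0)=\dig_{n+1}(2^nt)=\beta$. So they converge to the given flip.

Suppose next that the center is a vertex, say $p=\epsilon b_1$ with $\epsilon\in\{\frac13,\frac23\}$. Then $v=b_1$, and by {\bf R3} the other two singular lines have opposite bits. Consider the simple flips with centers $p-2^ntb_1$. Since $\lambda_{b_2}(b_1)=-3$, their bit on the $b_2$-segment through $p$ is
\[
\dig_n(-2^{n+1}t-\epsilon)=\dig_n(-\epsilon).
\]
Their bit on the $b_3$-segment through $p$ is the opposite one, by Lemma~\ref{digits}(ii). The digits of $-\epsilon$ alternate, so these flips converge to the given one along the even or along the odd values of $n$.

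(ii) The two tilings have the same letters, and hence the same center $q$. The claim is clear if $q$ is generic or simple. If $q\in Q$, they differ at most in the two free bits of the tile at $q$, and these can be flipped independently. If $q$ is a vertex, the six allowed triples form a $6$-cycle under single flips. Any two of them are joined by a path in this cycle that changes only the entries in which they differ.

(iii) Any orbit closure maps onto $\Qb$, so it contains all tilings with generic centers. By Lemma~\ref{carry} it contains those with simple centers. By the proof of (i) it contains the rest. \qed

\section{The factors of the hull}\label{factorSection}

A {\bf factor map} is a continuous equivariant map onto a compact Hausdorff space. Its {\bf kernel} is the set of pairs that it identifies. For $i\in\ZZ/3\ZZ$, let $\pi_{[i]}$ send a tiling to the indicator function of $\{x:j(x)=i\}$, and let $X_{[i]}=\pi_{[i]}(X)$. We call the $64$ subshifts $X_T$ and the three subshifts $X_{[i]}$ the {\bf standard factors}. We use the same terms and symbols for their suspensions.

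We first find what a factor map can do inside a fiber of $\xi$, and then what it can do between fibers.

\subsection{Inside a fiber}
For a factor map $\varphi$ of $\Omega$, let $T(\varphi)$ be the set of $v\in D$ for which $\varphi$ separates the members of some $v$-flip.

\begin{lemma}\label{inside}
Let $T=T(\varphi)$, and let $\Lambda,\Lambda'\in X$ have the same center $q$.

{\rm(i)} If $T\neq\emptyset$, then $\varphi(\Lambda)=\varphi(\Lambda')$ if and only if $\pi_T\Lambda=\pi_T\Lambda'$.

{\rm(ii)} If $T=\emptyset$ and $q\notin Q$, then $\varphi(\Lambda)=\varphi(\Lambda')$. If $T=\emptyset$ and $q\in Q$, then $\varphi(\Lambda)=\varphi(\Lambda')$ if and only if $j(q)$ and $j'(q)$ lie in the same block of a certain partition of $\ZZ/3\ZZ$, which depends only on $\varphi$.
\end{lemma}

\pf By Prop.~\ref{flips}(ii), $\pi_T\Lambda=\pi_T\Lambda'$ implies $\varphi(\Lambda)=\varphi(\Lambda')$. If $T=\emptyset$ this proves (ii), since the letters can differ only at $q$, and $Q$ is a single orbit.

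Now suppose that $\varphi(\Lambda)=\varphi(\Lambda')$ and $\sigma_v\ne\sigma_v'$. The kernel is closed and invariant, so it contains all $v$-flips by Prop.~\ref{flips}(i). Thus $v\notin T$. If $T\neq\emptyset$, the bits in any one direction of $T$ also determine the letters, by \eqref{rule}. This proves (i). \qed

\smallskip
There are five partitions of $\ZZ/3\ZZ$. The finest belongs to $\pi_\emptyset$, those with two blocks belong to the maps $\pi_{[i]}$, and the coarsest means that $\varphi$ is constant on every fiber. Also $T(\pi_T)=T$. So a map that is not constant on every fiber acts on the fibers like exactly one of the $63+4=67$ standard maps.

\subsection{Between fibers}
Let $\varphi,\varphi':\Omega\to Y$ be factor maps. For $g\in\Sigma$ write $F(g)=\varphi(\xi^{-1}g)$ and $F'(g)=\varphi'(\xi^{-1}g)$.

\begin{prop}\label{between}
Suppose that $F(g_0)\cap F'(g_0+h)\ne\emptyset$ for some $g_0,h\in\Sigma$.

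{\rm(i)} $F(g)=F'(g+h)$ for all $g\in\Sigma$.

{\rm(ii)} If $\varphi$ is not constant on every fiber of $\xi$, then $h\in\RR^2$, and $\varphi(\Lambda)=\varphi'(h+\Lambda)$ for all $\Lambda\in\Omega$.
\end{prop}

\pf (i) The set of $g$ for which $F(g)$ meets $F'(g+h)$ is closed and invariant under $\RR^2$, so it is all of $\Sigma$. Choose $g$ such that the fibers over $g$ and $g+h$ are single tilings $\Lambda$ and $\Lambda'$. Then $\varphi(\Lambda)=\varphi'(\Lambda')$. Every pair $(\Lambda_1,\Lambda_2)$ in the orbit closure of $(\Lambda,\Lambda')$ satisfies $\varphi(\Lambda_1)=\varphi'(\Lambda_2)$ and $\xi(\Lambda_2)=\xi(\Lambda_1)+h$. By minimality every tiling occurs as $\Lambda_1$, and every tiling occurs as $\Lambda_2$. This proves (i).

(ii) Suppose first that $T(\varphi)=\emptyset$. By Lemma~\ref{inside}, $|F(g)|>1$ exactly on the orbit $\RR^2$ of $0$. If $T(\varphi')$ were non-empty, we would have $|F'(g)|>1$ on uncountably many orbits, contrary to (i). So $T(\varphi')=\emptyset$, and $|F'(h)|=|F(0)|>1$ forces $h\in\RR^2$.

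Now let $v\in T(\varphi)$. Composing $\varphi'$ with a translation of the plane, we may assume that $h\in\Qb$. For simple $q\in\ZZ_2v$ we have $|F'(q+h)|=|F(q)|=2$, so $q+h$ is not generic. If $v'\ne v$, then $\lambda_{v'}(v)\ne0$, so $\lambda_{v'}(q+h)$ is an integer for only countably many $q\in\ZZ_2v$. Hence $\lambda_v(h)\in\ZZ$. After a further translation, $h=\tau v$ with $\tau\in\ZZ_2$.

Suppose that $\tau\notin\ZZ$. Choose $q\in\ZZ_2v$ with both $q$ and $q+h$ simple, and apply Lemma~\ref{carry} with $\beta=0$. The tilings with centers $q_m$ converge to $\Lambda_q^\alpha$, and those with centers $q_m+h$ converge to $\Lambda_{q+h}^0$. By (i),
\[
\varphi(\Lambda_q^\alpha)=\varphi'(\Lambda_{q+h}^0)\qquad\text{for both }\alpha=0\text{ and }\alpha=1 .
\]
This contradicts $|F(q)|=2$. So the original $h$ lies in $\RR^2$.

In both cases (i) gives $\varphi(\Lambda)=\varphi'(h+\Lambda)$ for tilings with generic centers, and their translates are dense. \qed

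\begin{theorem}\label{factors}
Let $\varphi:\Omega\to Y$ be any factor map. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $Y$ is conjugate to the rotation on $\Sigma/H$, for a closed subgroup $H$ of $\Sigma$.
\item[(ii)] $Y$ is conjugate to exactly one of the $67$ standard factors.
\end{itemize}
In case {\rm(ii)}, any two factor maps from $\Omega$ onto $Y$ differ by a translation of the plane. Up to translation, the only factor maps between standard factors are the identities and the forgetful maps $X_T\to X_{T'}$ for $T'\subset T$ and $X_T\to X_{[i]}$.

The same statements hold with $X$, $Q$, $\Qb$ in place of $\Omega$, $\RR^2$, $\Sigma$.
\end{theorem}

\pf Take $\varphi'=\varphi$, and let $H=\{h\in\Sigma:F(0)\cap F(h)\ne\emptyset\}$. This set is closed. By Prop.~\ref{between}(i) it is the group of periods of $F$, and $F(g)$ meets $F(g')$ only if $g'-g\in H$. If $\varphi$ is constant on every fiber, it follows that $Y\cong\Sigma/H$.

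Otherwise $H\subseteq\RR^2$, by Prop.~\ref{between}(ii). The compact group $H$ is then the union of its intersections with countably many closed balls of $\RR^2$. By Baire's theorem one of these has interior in $H$, so finitely many translates of it cover $H$. Thus $H$ is a bounded subgroup of $\RR^2$, and $H=0$.

So in this case $\varphi$ identifies only points of the same fiber. The same is true of the $67$ standard maps, since none of them is constant on the fiber over $0$. By Lemma~\ref{inside}, their kernels are distinct and $\varphi$ has the same kernel as one of them.

Now let $\varphi$ be a standard map and let $\varphi'$ be any factor map with the same image $Y$. The hypothesis of Prop.~\ref{between} holds for some $h$, so $\varphi'$ is a translate of $\varphi$ and has the same kernel. Hence the standard factors are pairwise non-conjugate, and none is conjugate to a rotation $\Sigma/H$. It also follows that a factor map between standard factors exists exactly when one kernel is contained in the other, and is then unique up to translation. The inclusions between the kernels are those listed.

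For a factor map of $X$, apply all this to its suspension. The suspension remembers the position of a tiling modulo $Q$. So $H\subseteq\Qb$, and the translations that occur lie in $Q$. \qed

\smallskip
In particular, every endomorphism of a standard factor is a translation. Exactly four standard factors are invariant under the rotations of the hexagon: the half-hex $X_\emptyset$, the arrowed half-hex $X_A$, the color factor $X_B$, and $X$ itself.

\subsection{Local derivability and parity}
Conjugate tiling spaces need not be mutually locally derivable (MLD), but here local derivations cause no extra difficulty. Tilings are understood to have bounded tiles and finite local complexity.

\begin{coro}\label{MLD}
A tiling that is locally derivable from an element of $\Omega$ either has a lattice of periods of rank two, or is MLD with an element of exactly one of the $67$ standard factors.
\end{coro}

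\pf By minimality the derivation defines a factor map $\varphi$ on $\Omega$. The patch of $\varphi(\Lambda)$ in a fixed large ball is a locally constant function of $\Lambda\in X$. If $\varphi$ is constant on the fibers, this function descends to $\Qb$. It is then invariant under some $2^nQ$, and so is every tiling $\varphi(\Lambda)$. Otherwise $\varphi$ has the kernel of a standard map $\pi$, and the function descends to $\pi(X)$. So $\varphi(\Lambda)$ is locally derivable from $\pi(\Lambda)$.

If the converse failed, there would be $\Lambda_n,\Lambda_n'\in\Omega$ whose images under $\varphi$ agree on the ball of radius $n$, while their images under $\pi$ differ on the unit ball. Pass to limits $\Lambda,\Lambda'$. Then $\varphi(\Lambda)=\varphi(\Lambda')$, and so $\pi(\Lambda)=\pi(\Lambda')$. On larger and larger balls, $\Lambda_n$ and $\Lambda_n'$ agree with $r_n+\Lambda$ and $r_n'+\Lambda'$, where $r_n,r_n'\to0$. Thus $r_n+\varphi(\Lambda)$ and $r_n'+\varphi(\Lambda)$ agree near the origin. A tile overlaps its small translates, so $r_n=r_n'$ for large $n$. But then $\pi(\Lambda_n)$ and $\pi(\Lambda_n')$ agree on the unit ball, a contradiction. \qed

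\begin{coro}\label{parity}
Color each tile $(j,\alpha,\beta)$ by $c(j,\alpha,\beta)$, where $\alpha=\sigma_{a_j}$ and $\beta=\sigma_{b_j}$. The colored pattern is MLD with the tiling if and only if, for each $j$, the function $c(j,\cdot,\cdot)$ depends on both variables.
\end{coro}

\pf An $a_i$-flip changes only tiles with letter $i$, and changes only their entry $\alpha$. Flips with center in $Q$ realize this change for both values of $\beta$. So $a_i\in T(c)$ exactly when $c(i,\cdot,\cdot)$ depends on $\alpha$, and similarly for $b_i$. By Theorem~\ref{factors}, the coloring is injective on $X$ exactly when $T(c)=D$. \qed

\smallskip
The parity $c=\alpha+\beta$ is one example, so we recover the result of \cite[\S9]{LM}. Altogether $10^3$ of the $2^{12}$ colorings by two colors determine the tiling.

\section{Matching rules}\label{ruleSection}

We now compare $X_T$ with $M_T$. It is convenient to write $\pt{m,n}$ for the point $(m/2,\,n\sqrt3/2)$, which lies in $Q$ when $m,n$ are integers of the same parity. We say that it lies in {\bf row} $n$. Thus
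\[
a_1=\pt{2,0},\quad a_2=\pt{-1,1},\quad a_3=\pt{-1,-1},\quad
b_1=\pt{0,-2},\quad b_2=\pt{3,1},\quad b_3=\pt{-3,1}.
\]
The reflections $m\mapsto-m$ and $n\mapsto-n$ each exchange the letters $2$ and $3$.

\subsection{The stripe rule in one direction}

\begin{prop}\label{colorProp}
Every $(B\cup\{a_1\})$-configuration can be deflated.
\end{prop}

\pf For a fixed sign, the three points $z\pm a_i$ form a triangle, in which the side opposite $z\pm a_i$ is a $b_i$-segment. Call the triangle a {\bf ring} about $z$ if $j(z\pm a_i)=i$ for all $i$. So $z$ is a hub when both triangles are rings. Two facts follow from \eqref{star}.
\begin{itemize}
\item[(a)] Any two of the three conditions for a ring imply the third.
\item[(b)] If $j(x)=1$, then $x+\pt{3,1}$ and $x+\pt{3,-1}$ carry the letters $2$ and $3$ in some order.
\end{itemize}

\noindent\emph{Step 1: there is a hub.} This step uses only the $b$-lines and {\bf R3}, so we may rotate freely. Some point $x$ has letter $1$, after a rotation. By (a) and (b) there is a ring about $x+\pt{4,0}$ or about $x+\pt{2,0}$. Rotating and translating again, we may assume that $j(a_i)=i$ for all $i$ and that $j(0)=1$.

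By \eqref{rule}, the segments $[a_2,a_3]$, $[0,b_3]$ and $[-b_2,0]$ all have bit $1$. The first crosses the other two at the vertices $b_3/3$ and $-b_2/3$. By {\bf R3}, the third segment through each of these vertices has bit $0$. This says that
\[
\sigma_{b_2}(-a_1)=0\qquad\text{and}\qquad\sigma_{b_3}(-a_1-b_3)=0 .
\]
By \eqref{rule} these exclude the letters $3$ and $2$ at $-a_1$. So $j\pt{-2,0}=1$.

Now apply (b) at $\pt{-2,0}$. If $j\pt{1,1}=3$, then $0$ is a hub. Otherwise $j\pt{1,1}=2$ and $j\pt{1,-1}=3$. By (a) we then have the same situation as before, translated by $a_1$.

If there were no hub, we could repeat this and obtain $j\pt{1,1}=j\pt{3,1}=j\pt{5,1}=2$. Then \eqref{rule} gives
\[
\sigma_{b_2}\pt{1,1}=\sigma_{b_2}\pt{-2,0}=0,\qquad \sigma_{b_3}\pt{5,1}=0,\qquad \sigma_{b_1}\pt{3,3}=0 .
\]
The segments starting at $\pt{1,1}$, $\pt{5,1}$ and $\pt{3,3}$ in these directions all pass through the vertex $\pt{3,\frac53}$. This contradicts {\bf R3}.

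\smallskip
\noindent\emph{Step 2: if $0$ is a hub, so are $\pt{\pm4,0}$.} We have $j\pt{2,0}=1$, $j\pt{1,1}=3$ and $j\pt{1,-1}=2$. By (b), the points $\pt{5,\pm1}$ carry the letters $2$ and $3$. We now use alternation along rows $\pm1$.

If $j\pt{5,1}=3$, it gives $j\pt{3,1}=2$ and $j\pt{3,-1}=3$, and then $\pt{4,0}$ is a hub by (a). If $j\pt{5,1}=2$, it gives $j\pt{3,\pm1}=1$. By reflection, either $\pt{-4,0}$ is a hub or $j\pt{-3,\pm1}=1$.

Suppose that $j\pt{3,\pm1}=1$. Then $j(0)\ne1$ by \eqref{star}, and after the reflection $n\mapsto-n$ we may assume that $j(0)=2$. Alternation along the $b_2$-line through $0$ gives $j\pt{-3,-1}\ne1$. So $\pt{-4,0}$ is a hub, and $j\pt{-3,1}=3$. The point $\pt{0,2}$ is now next to a $2$ along $b_1$, next to a $3$ along $b_2$, and next to a $1$ along $b_3$. By \eqref{star} it can have no letter. This contradiction shows that $\pt{4,0}$ is a hub, and the same holds on the left.

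\smallskip
\noindent\emph{Step 3: the hubs fill a coset.} We may now assume that all the points $\pt{4k,0}$ are hubs. So $j\pt{4k-1,1}=2$ and $j\pt{4k+1,1}=3$ for all $k$. The point $\pt{4k,2}$ is next to a $3$ along $b_2$ and next to a $2$ along $b_3$, so its letter is $1$. Each $z=\pt{4k+2,2}$ therefore satisfies
\[
j(z\pm a_1)=1,\qquad j(z+a_3)=3,\qquad j(z-a_2)=2 .
\]
By (a) it is a hub. Continuing upwards and downwards, we find that every point of $2Q$ is a hub. \qed

\subsection{The color rule in one direction}
Call an $a_i$-line {\bf constant} if all its letters are $i$.

\begin{prop}\label{stripeProp}
An $(A\cup\{b_1\})$-configuration has at most one constant line in each direction. If it has none, it can be deflated.
\end{prop}

\pf Only the last paragraph of Step 3 uses $b_1$. Everything before it applies equally in all three directions.

\smallskip
\noindent\emph{Step 1: rows without the letter $1$.} Such a row alternates. Say it is row $1$, with $j\pt{4k-1,1}=2$ and $j\pt{4k+1,1}=3$. By \eqref{star}, $j\pt{4k,2}=1$ for all $k$. So row $3$ has no letter $1$, and it alternates too. If $j\pt{4k+1,3}=2$, the points $\pt{4k+2,2}$ are hubs. If $j\pt{4k+1,3}=3$, then \eqref{star} gives $j\pt{4k+2,2}=1$, and row $2$ is constant.

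The same argument works downwards. So if some row has no letter $1$ and no row is constant, the configuration can be deflated.

\smallskip
\noindent\emph{Step 2: constant rows.} Suppose that there is a pattern of letters on rows $0,\dots,N$, with $N\ge1$, which satisfies the alternation rule along all $a$-lines and in which rows $0$ and $N$ are constant. Take $N$ as small as possible, so that no row in between is constant. Row $1$ has no letter $1$. By Step 1 the same is true of every odd row, so $N$ is even. Also, after a horizontal translation, $j=J$ outside $2Q$ on rows $1,\dots,N-1$. The letters on $2Q$ then form a pattern of the same kind with $N/2$ in place of $N$. This is a contradiction, and the first assertion follows.

\smallskip
\noindent\emph{Step 3: finding an alternating row.} Call a point $x$ with letter $i$ {\bf balanced} if $j(x+a_l)=j(x-a_l)$ for both $l\ne i$. Suppose that $j(0)=1$. By \eqref{star}, each of the pairs $\pt{\pm1,1}$ and $\pt{\pm1,-1}$ carries the letters $2$ and $3$. So $0$ is unbalanced exactly when $j\pt{1,1}=j\pt{1,-1}$, or equivalently when $j\pt{-1,1}=j\pt{-1,-1}$.

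Let $0$ be unbalanced. After a reflection, $j\pt{1,\pm1}=2$ and $j\pt{-1,\pm1}=3$. By \eqref{star}, $j\pt{2,0}\neq2$. If $j\pt{2,0}=1$, this point is unbalanced too. If $j\pt{2,0}=3$, then \eqref{star} gives $j\pt{3,-1}=1$. In that case $\pt{2,0}$ and $\pt{1,-1}$ are unbalanced points with letters $3$ and $2$. Repeating this to the right and to the left, we find that an unbalanced point lies on a constant line, unless there are unbalanced points with each of the three letters.

By \eqref{star} for $b_1$, every point with letter $1$ is balanced. So if there is no constant line, all points are balanced. We may again rotate and assume that $j(0)=1$. Then row $1$ has two adjacent points with letters $2$ and $3$. Since all points are balanced, these two letters alternate along the whole row. Now Step 1 applies. \qed

\subsection{The classification}
To prove negative results we must allow local rules of arbitrary range. Inflation reduces these to the rules of $M_T$.

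\begin{lemma}\label{inflate}
If $\omega\in M_T$ and $Z$ is a subshift of finite type containing $X_T$, then $\theta^n\omega\in Z$ for all large $n$.
\end{lemma}

\pf Otherwise one of the finitely many patterns forbidden in $Z$ occurs in $\theta^n\omega$ for infinitely many $n$. Translate these occurrences to the origin and pass to a limit. By Lemma~\ref{deflate} the limit is centered, so it lies in $X_T$. But it contains a forbidden pattern. \qed

\begin{theorem}\label{rules}
The $67$ standard factors fall into three classes.
\begin{itemize}
\item[(i)] For the $7$ sets $T\supsetneq B$ we have $M_T=X_T$. In particular $X_T$ is of finite type.
\item[(ii)] For the $6$ sets $T\supsetneq A$ other than $D$, the subshift $X_T$ is not of finite type. However, no element of $M_T$ has a non-zero period, and $M_T$ has a unique invariant probability measure, which is carried by $X_T$.
\item[(iii)] For each of the other $54$ standard factors, every subshift of finite type that contains it has a doubly periodic element.
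\end{itemize}
\end{theorem}

\pf (i) After a rotation, $T\supseteq B\cup\{a_1\}$. By Prop.~\ref{colorProp} and Lemma~\ref{deflate}, every element of $M_T$ can be deflated indefinitely, and so is centered.

(ii) Fix an invariant probability measure on $M_T$. Consider a configuration that can be deflated exactly $n$ times. By Prop.~\ref{stripeProp}, its $n$th deflation has a constant line in some direction $a_i$, and only one in that direction. This marks a line $x_i=m$ of the original lattice. For fixed $n$ and $i$, the sets of configurations corresponding to the different $m\in\ZZ$ are disjoint translates of each other. So they all have measure $0$, and the measure is carried by $X_T$. Its image under $\xi$ is Haar measure, and almost every fiber is a single point, so the measure is unique.

The orbit closure of any element of $M_T$ carries an invariant probability measure, so it meets $X_T$. A period of the element would be a period of everything in its orbit closure. Hence there are no non-zero periods.

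To see that $X_T$ is not of finite type we use a fault line. After a rotation, $b_1\notin T$. Take an element of $X_T$ with a simple center in $\ZZ_2a_1$, so that row $0$ is constant. Translate everything above this row by $a_1$. Every line in one of the directions $a_2,a_3,b_2,b_3$ crosses row $0$ at a point with letter $1$. By \eqref{rule} the two bits next to that point are the same wherever the point is. So the result $\omega$ lies in $M_T$. It has hubs in two cosets of $2Q$, so it is not centered, and neither is any $\theta^n\omega$. By Lemma~\ref{inflate}, $X_T$ is not of finite type.

(iii) The inflation of a doubly periodic configuration is doubly periodic. So for the subshifts $X_T$ it is enough, by Lemma~\ref{inflate}, to find one such element of $M_T$. There are three cases: $T$ omits an element of $A$ and an element of $B$, or $T=A$, or $T=B$.

In the first case we may assume that $a_1\notin T$, and we put $j(x)=x_1\bmod3$. The three letters occur cyclically along every line in a direction other than $a_1$. So \eqref{rule} has a unique solution, which is periodic, and {\bf R3} is not imposed. For $T=A$, the pattern $j(x)=x_3-x_2\bmod 3$ works for the same reason.

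For $T=B$, let $L=\ZZ b_1+\ZZ b_2$. It has index $3$ in $Q$, and $b_1\equiv b_2\equiv b_3\bmod3Q$. Put
\[
j(x)=i\quad\text{if }x\in\pm a_i+3Q,\qquad\qquad j(x)=x_1\bmod 3\quad\text{if }x\in L .
\]
The letters again occur cyclically along every $b$-line, and we must check {\bf R3}. In the coset $a_1+L$, the segments with bit $1$ are exactly the sides of the triangles $z+\{a_1,a_2,a_3\}$ with $z\in3Q$. In the coset $-a_1+L$, the segments with bit $0$ are exactly the sides of the triangles $z-\{a_1,a_2,a_3\}$. Each of these triangles passes through the six vertices of the hexagon at $z$, and through no other vertex. Every vertex lies on one segment from each coset of $L$. So the segments through it from the cosets $\pm a_1+L$ have different bits, and {\bf R3} holds.

Finally, a subshift of finite type containing $X_{[i]}$ pulls back to one containing $X_\emptyset$. So it too has a doubly periodic element. \qed

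\begin{remark}
In terms of the original tiles, part (i) says the following. Take a tiling that obeys {\bf R2} and {\bf R3}, and obeys {\bf R1} across the edges of just one direction. Then it can be made into an element of $X$ by moving some of the stripes of the other two directions to the opposite side of their tile centers.

Rule {\bf R3} cannot be dropped here. The periodic pattern $j(x)=x_1\bmod3$ obeys {\bf R2} everywhere, and obeys {\bf R1} in two directions.
\end{remark}

\section{Concluding remarks}

The markings of a Taylor--Socolar tiling consist of a pattern of three letters and six families of bits. A factor of the minimal hull must keep or lose each family as a whole. This accounts for every factor that is not a rotation, apart from the three two-letter images of the half-hex tiling. The same six directions decide which factors have matching rules. The answer is not symmetric in stripes and colors, because a constant stripe line becomes a fault line as soon as the color lines perpendicular to it are erased.

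Theorem~\ref{factors} concerns the minimal hull and conjugacy. We have not listed the factors of the larger hull that includes the four orbits violating {\bf R3}, and we have not classified the $67$ continuous hulls up to homeomorphism.

\end{document}
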